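\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\DeclareMathOperator{\Ker}{Ker}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\Id{\mathrm{Id}}

\begin{document}

\title[The sharp threshold for shadowing]{The sharp Lipschitz threshold for shadowing in infinite dimensional nonautonomous dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=(A_n)_{n\in\Z}$ be any sequence of bounded linear operators on a Banach space. We determine exactly for which $c\ge 0$ all the systems $x_{n+1}=A_nx_n+f_n(x_n)$ with $c$-Lipschitz maps $f_n$ have shadowing. This happens if and only if $c<r(A)$, where $r(A)$ is given by a variational formula involving only the adjoint operators. The threshold is the same for all admissible sequence spaces. For the classical ones we also find the best shadowing constant. No splitting, invertibility or uniform boundedness is assumed. On Hilbert spaces, we show that $r(A)>0$ if and only if $A$ admits a generalized exponential dichotomy. We also treat one-sided dynamics, and give applications to Hyers-Ulam stability and to the Grobman-Hartman theorem.
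\end{abstract}

\maketitle

\section{Introduction}

A computed or measured trajectory of a dynamical system obeys the law of motion only up to small errors, and the dynamics may amplify them quickly. Such a trajectory is still meaningful if some true trajectory follows it for all times. Systems for which this is always so are said to have the \emph{shadowing property}; see \cite{Pil}. A standard way to obtain them is to start with a linear system
\begin{equation}\label{lin}
x_{n+1}=A_nx_n,\quad n\in\Z,
\end{equation}
with some hyperbolicity, and to add a nonlinear term with a small Lipschitz constant.

In this paper we ask what must be assumed about \eqref{lin}, and how small the Lipschitz constant must be. We answer both questions for an arbitrary sequence $A=(A_n)$ of bounded operators on an arbitrary Banach space. We define a number $r(A)$ in terms of the adjoints $A_n^*$. Below $r(A)$, every perturbation has every type of shadowing considered here. At $r(A)$, there is already a perturbation that has none (Theorem~\ref{main}). We then compute the best shadowing constant (Theorem~\ref{best}) and describe the condition $r(A)>0$ geometrically on Hilbert spaces (Theorem~\ref{hilbert}). The last two sections deal with one-sided dynamics and with applications.

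\subsection{Relations with previous results}
Our starting point is the main theorem of Backes and Dragi\v cevi\'c \cite[Theorem~3]{BD}. It gives $B$-Lipschitz shadowing for all $c$-Lipschitz perturbations if $A$ admits an exponential trichotomy and $c\|G\|<1$. Here $B$ is an admissible sequence space and $G$ is a Green operator of \eqref{lin} on the corresponding space of vector sequences. The most general later result on Lipschitz perturbations that we know of is due to Dragi\v cevi\'c and Pituk \cite[Theorem~3.4]{DP}. It states that if the $A_n$ are invertible and \eqref{lin} has $l^\infty$-shadowing, then so do all sufficiently small Lipschitz perturbations that consist of homeomorphisms. Theorems~\ref{main} and~\ref{best} go beyond these results as follows:
\begin{itemize}
\item the smallness condition becomes necessary and sufficient, and the range of $c$ can exceed that of \cite{BD} by an arbitrarily large factor (Example~\ref{periodic});
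\item neither a trichotomy nor any invertibility is needed;
\item all admissible spaces $B$ have the same threshold, and one trajectory shadows in all of them at once;
\item the shadowing constant is optimal for $l^p$, $c_0$ and Orlicz spaces.
\end{itemize}

The converse result of \cite{BD} is limited to invertible matrices. For a single invertible operator, Pituk \cite{Pit} proved that shadowing implies generalized hyperbolicity on separable Hilbert spaces. This implication fails on general Banach spaces \cite{MTST,Pit}. For sequences of invertible operators, \cite[Theorem~3.1]{DP} characterizes shadowing through homogeneous maps, which need not be linear and do not give an invariant splitting. Theorem~\ref{hilbert} produces such a splitting for arbitrary sequences on arbitrary Hilbert spaces, and contains Pituk's theorem. See \cite{BB} for shadowing of a single noninvertible operator.

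Several ideas used below come from elsewhere. The number $r(A)$ is an analogue of the stability radii of control theory, which for time-varying systems are known not to be given by the norm of the input-output operator \cite{HIP}. It should also be compared with the radius of metric regularity \cite{DLR}; applied on a sequence space, that notion allows perturbations that couple different times. Solving equations by Ekeland's principle and a dual estimate is a standard method in regularity theory \cite{Iof}. The relation between shadowing for one operator and expansivity of its adjoint is the subject of \cite{DP0}. Conjugation by exponential weights is classical, and is used for linear shadowing in \cite{DP}.

\section{Preliminaries}

Throughout, $X\ne\{0\}$ is a real Banach space; a complex space is regarded as a real one. We fix an arbitrary sequence $A=(A_n)_{n\in\Z}$ of bounded linear operators on $X$. We write $\cA(n,m)=A_{n-1}\cdots A_m$ for $n>m$, and $\cA(m,m)=\Id$.

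\subsection{Banach sequence spaces}
As in \cite{BD}, a Banach space $B$ of real sequences indexed by $\Z$ is called \emph{admissible} if:
\begin{enumerate}
\item whenever $t\in B$ and $|s_n|\le|t_n|$ for all $n$, we have $s\in B$ and $\|s\|_B\le\|t\|_B$;
\item all shifts are isometries of $B$;
\item the indicator $\chi_{\{0\}}$ belongs to $B$ and has norm $1$.
\end{enumerate}
Then $\|s\|_\infty\le\|s\|_B\le\|s\|_1$. Summing shifts of $s$ gives, for $\mu>0$,
\begin{equation}\label{conv}
\Big\|\Big(\sum_m e^{-\mu|n-m|}|s_m|\Big)_{n\in\Z}\Big\|_B\le\coth(\mu/2)\|s\|_B .
\end{equation}
For a finitely supported sequence $s$, set
\[
\|s\|_{B'}=\sup\Big\{\sum_n|s_nt_n|:\|t\|_B\le1\Big\}.
\]
This norm is monotone and shift invariant, and $\|s\|_\infty\le\|s\|_{B'}\le\|s\|_1$. A sequence norm applied to a sequence of vectors or functionals is understood to act on the sequence of their norms. We denote by $X_B$ the space of sequences $x$ in $X$ with $(\|x_n\|)_n\in B$.

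We say that $B$ has the \emph{Fatou property} if every $s$ with $\sup_N\|\chi_{[-N,N]}s\|_B<\infty$ belongs to $B$ and has norm equal to this supremum. This holds for $l^p$, $1\le p\le\infty$, and for Orlicz spaces with the Luxemburg norm.

\subsection{Two variational tools}
We use Ekeland's principle \cite{Eke} in the following form. Let $V\ge0$ be continuous on a Banach space $Y$, and let $y\in Y$ and $\alpha>0$. Then there is $x\in Y$ such that
\[
V(x)+\alpha\|x-y\|\le V(y)\quad\text{and}\quad V(x)\le V(x+h)+\alpha\|h\|\quad\text{for all }h\in Y .
\]
We also use the sum and chain rules for continuous convex functions \cite[Chapter~I]{ET}: $\partial(g_1+g_2)=\partial g_1+\partial g_2$, and $\partial(g\circ T)(h)=T^*\partial g(Th)$ for a bounded linear map $T$.

\subsection{The shadowing radius}
A \emph{test sequence} is a nonzero finitely supported sequence $\phi=(\phi_n)_{n\in\Z}$ in $X^*$. For $c\ge0$, set
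\[
d_n(\phi)=\max\big\{0,\ \|\phi_n-A_n^*\phi_{n+1}\|-c\|\phi_{n+1}\|\big\}
\quad\text{and}\quad
\kappa_B(c)=\inf_\phi\frac{\|d(\phi)\|_{B'}}{\|\phi\|_{B'}},
\]
where the infimum is over all test sequences. The number $\kappa_B(c)$ is nonincreasing and $1$-Lipschitz in $c$. It is also $1$-Lipschitz in $A$ for the distance $\sup_n\|A_n-\tilde A_n\|$. We write
\[
\kappa(c):=\kappa_{l^\infty}(c)=\inf_\phi\frac{\sum_nd_n(\phi)}{\sum_n\|\phi_n\|}
\]
and define the \emph{shadowing radius} of $A$ by
\[
r(A):=\inf\{c\ge0:\kappa(c)=0\}.
\]
Thus $c<r(A)$ if and only if $\kappa(c)>0$.

Let $\lambda>0$, and let $w$ be a positive sequence with $e^{-\lambda}\le w_{n+1}/w_n\le e^\lambda$ for all $n$. Since
\[
w_n\phi_n-w_{n+1}A_n^*\phi_{n+1}=w_{n+1}(\phi_n-A_n^*\phi_{n+1})+(w_n-w_{n+1})\phi_n,
\]
we have
\begin{equation}\label{w1}
d_n(w\phi)\le e^\lambda w_nd_n(\phi)+(e^\lambda-1)w_n\|\phi_n\|,
\end{equation}
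and therefore
\begin{equation}\label{w2}
\|w\,d(\phi)\|_{B'}\ge e^{-\lambda}\big(\kappa_B(c)+1-e^\lambda\big)\|w\phi\|_{B'} .
\end{equation}

\begin{lemma}\label{indep}
Suppose that $\kappa_{B_0}(c)=0$ for some admissible $B_0$. Then for each $\eta>0$ there is a test sequence $\psi$ such that $\|d(\psi)\|_{B'}\le\eta\|\psi\|_{B'}$ for every admissible $B$. In particular, for every admissible $B$, we have $\kappa_B(c)>0$ if and only if $c<r(A)$.
\end{lemma}

\begin{proof}
Let $e^\lambda=1+\eta/2$. There are a test sequence $\phi$ and $m\in\Z$ with
\[
e^\lambda\sum_ne^{-\lambda|n-m|}d_n(\phi)<\frac\eta2\|\phi_m\| .
\]
Indeed, suppose that the opposite inequality always holds. Multiplying it by $|t_m|$, where $\|t\|_{B_0}\le1$, summing over $m$ and using \eqref{conv}, we would get $\kappa_{B_0}(c)>0$. Put $w_n=e^{-\lambda|n-m|}$ and $\psi=w\phi$. By \eqref{w1},
\[
\|d(\psi)\|_{B'}\le\frac\eta2\|\psi_m\|+\frac\eta2\|\psi\|_{B'}\le\eta\|\psi\|_{B'} .\qedhere
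\]
\end{proof}

\section{Main result}

\subsection{Setup}
For $c\ge0$, let $\cF_c$ be the set of sequences $f=(f_n)_{n\in\Z}$ of $c$-Lipschitz maps $X\to X$. Let $\cL_c\subset\cF_c$ consist of the sequences of linear maps. Given $f\in\cF_c$, we study
\begin{equation}\label{nl}
x_{n+1}=F_n(x_n),\quad n\in\Z,\qquad\text{where }F_n=A_n+f_n .
\end{equation}
The \emph{error} of a sequence $y$ in $X$ is the sequence $\Delta(y)$ given by
\[
\Delta_n(y)=y_n-F_{n-1}(y_{n-1}).
\]
Following \cite{BD}, \eqref{nl} has the \emph{$B$-shadowing property} if for each $\epsilon>0$ there is $\delta>0$ such that, whenever $\Delta(y)\in X_B$ and $\|\Delta(y)\|_B\le\delta$, some solution $x$ of \eqref{nl} satisfies $x-y\in X_B$ and $\|x-y\|_B\le\epsilon$. It has the \emph{$B$-Lipschitz shadowing property with constant $K$} if one can always take $\delta=\epsilon/K$.

\begin{theorem}\label{main}
Let $c\ge0$.
\begin{enumerate}
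\item[(a)] If $c<r(A)$, there are $C,\mu>0$ with the following property. For each $f\in\cF_c$ and each sequence $y$ with $\sum_me^{-\mu|m|}\|\Delta_m(y)\|<\infty$, there is a solution $x$ of \eqref{nl} such that
\[
\|x_n-y_n\|\le C\sum_{m\in\Z}e^{-\mu|n-m|}\|\Delta_m(y)\|\quad\text{for all }n\in\Z .
\]
In particular, \eqref{nl} has the $B$-Lipschitz shadowing property for every admissible $B$, with a constant independent of $f$ and $B$.
\item[(b)] If $c\ge r(A)$, there is $f\in\cF_c$, with $f_n(0)=0$ for all $n$, such that \eqref{nl} does not have the $B$-shadowing property for any admissible $B$.
\end{enumerate}
\end{theorem}

\subsection{Shadowing below the radius}
We begin on a finite interval $[a,b]\subset\Z$. A norm $\rho$ on $\R^{[a,b]}$ is \emph{monotone} if $\rho(s)\le\rho(t)$ whenever $|s_n|\le|t_n|$ for all $n$. Its dual norm, which is also monotone, is denoted by $\rho'$.

\begin{lemma}\label{finite}
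Let $\rho$ be a monotone norm on $\R^{[a,b]}$, and let $\gamma>0$ be such that
\begin{equation}\label{dual}
\rho'(d(\phi))\ge\gamma\rho'(\phi)
\end{equation}
for all test sequences supported in $(a,b]$. Let $K>1/\gamma$ and $f\in\cF_c$. Then for every sequence $y$ and every $z$ supported in $(a,b]$, there is $h\in X^{[a,b]}$ with $\rho(h)\le K\rho(z)$ and
\[
\Delta_n(y+h)=\Delta_n(y)+z_n\quad\text{for }a<n\le b .
\]
\end{lemma}

\begin{proof}
We may assume that $\rho$ is differentiable away from $0$. Indeed, $\rho'+\epsilon\|\cdot\|_2$ is monotone and strictly convex, so its dual norm $\rho_\epsilon$ is monotone and differentiable away from $0$. Moreover, $\rho_\epsilon/\rho\to1$ uniformly as $\epsilon\to0$, and the inequality $K>1/\gamma$ is strict.

For $x\in X^{[a,b]}$, put $v_a(x)=0$ and $v_n(x)=\Delta_n(x)-\Delta_n(y)-z_n$ for $a<n\le b$. Let $V(x)=\rho(v(x))$, so that $V(y)=\rho(z)$. Ekeland's principle gives $x$ with $\rho(x-y)\le K\rho(z)$ and
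\begin{equation}\label{eke}
V(x)\le V(x+h)+K^{-1}\rho(h)\quad\text{for all }h\in X^{[a,b]}.
\end{equation}
It suffices to show that $V(x)=0$. Suppose not. Define convex functions by $\pi_a=0$ and
\[
\pi_n(h)=\|v_n(x)+h_n-A_{n-1}h_{n-1}\|+c\|h_{n-1}\|,\quad a<n\le b .
\]
For $0<t<1$, the Lipschitz condition and convexity give
\begin{equation}\label{major}
\|v_n(x+th)\|\le\pi_n(th)\le(1-t)\pi_n(0)+t\pi_n(h).
\end{equation}
Let $\beta$ be the gradient of $\rho$ at $\pi(0)=(\|v_n(x)\|)_n\neq0$. Then $\rho'(\beta)=1$ and $\beta_n\ge0$. Since $\rho$ is even in each coordinate, $\beta_n=0$ whenever $v_n(x)=0$. Apply \eqref{eke} to $th$, use \eqref{major}, divide by $t$ and let $t\to0$. We obtain
\[
\sum_n\beta_n\big(\pi_n(h)-\pi_n(0)\big)+K^{-1}\rho(h)\ge0\quad\text{for all }h .
\]
So the convex function on the left has $0$ as a subgradient at $h=0$. By the sum and chain rules, there are functionals $\phi_n,\xi_n,\zeta_n$ such that
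\[
\phi_n-A_n^*\phi_{n+1}+\xi_n+\zeta_n=0\quad\text{for }a\le n\le b .
\]
Here $\phi$ is supported in $(a,b]$, $\phi_n$ is $\beta_n$ times a subgradient of the norm at $v_n(x)$, $\|\xi_n\|\le c\beta_{n+1}$ (with $\beta_{b+1}=0$), and $\rho'(\zeta)\le1/K$.

A subgradient of the norm at a nonzero vector has norm $1$, and $\beta_n=0$ if $v_n(x)=0$. Hence $\|\phi_n\|=\beta_n$ for every $n$. It follows that $\rho'(\phi)=1$ and $d_n(\phi)\le\|\zeta_n\|$. Now \eqref{dual} gives $\gamma\le1/K$, a contradiction.
\end{proof}

Given $h$ as in the lemma, let $\bar h$ equal $h$ on $[a,b)$ and $0$ elsewhere. Then, on all of $\Z$,
\begin{equation}\label{cut}
\Delta(y+\bar h)=\Delta(y)+z+h_a\chi_{\{a\}}-h_b\chi_{\{b\}} .
\end{equation}
The two extra errors do not involve the operators $A_n$. This is why no bound on $\|A_n\|$ is needed.

\begin{proposition}\label{solve}
Suppose that $\kappa(c)\ge\kappa_0>0$. There are $C,\mu>0$, depending only on $\kappa_0$, with the following property. For every $f\in\cF_c$, every $y$, and every $z$ with $\sum_me^{-\mu|m|}\|z_m\|<\infty$, there is $x$ such that $\Delta(x)=\Delta(y)+z$ and
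\[
\|x_n-y_n\|\le C\sum_me^{-\mu|n-m|}\|z_m\|\quad\text{for all }n\in\Z .
\]
\end{proposition}

\begin{proof}
Let $e^\lambda=1+\kappa_0/2$, $\mu=\lambda/2$ and $D=2+2/\kappa_0$. Fix $N\ge1$ with $De^{-\mu N}\le1/4$.

Suppose first that $z=v\chi_{\{m\}}$. Put $w_n=e^{-\lambda|n-m|}$, $[a,b]=[m-N,m+N]$ and $\rho(s)=\max_n|s_n|/w_n$. Then $\rho'(s)=\sum_nw_n|s_n|$, and \eqref{w2} gives \eqref{dual} with $\gamma=\kappa_0/(2+\kappa_0)>1/D$. By Lemma~\ref{finite} and \eqref{cut}, we can perform the following operation on \emph{any} sequence. We add $v$ to its error at time $m$, moving its $n$-th term by at most $De^{-\lambda|n-m|}\|v\|$. In doing so we create two unwanted errors, at times $m\pm N$, each of norm at most $\frac14e^{-\mu N}\|v\|$.

Perform this operation on $y$. Cancel the two unwanted errors, one after the other, by the same operation. Then cancel the four new ones, and so on. Stage $k\ge0$ consists of $2^k$ operations. Each concerns a vector of norm at most $4^{-k}e^{-\mu kN}\|v\|$ and a time within $kN$ of $m$. So stage $k$ moves the $n$-th term by at most
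\[
2^k\cdot De^{-\mu(|n-m|-kN)}\cdot4^{-k}e^{-\mu kN}\|v\|=2^{-k}De^{-\mu|n-m|}\|v\| .
\]
The sequences therefore converge termwise, and the unwanted errors tend to $0$. As each $F_n$ is continuous, the limit $x$ has the required properties with $C=2D$.

For general $z$, enumerate $\Z$ and add the vectors $z_m$ to the error one at a time. The displacements of each term form an absolutely convergent series with the stated bound, and we pass to the limit again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Apply Proposition~\ref{solve} with $z=-\Delta(y)$. The last assertion follows from \eqref{conv}.
\end{proof}

\subsection{Failure of shadowing at the radius}
For $E\in\cL_c$, consider the equation
\begin{equation}\label{inh}
h_n=(A_{n-1}+E_{n-1})h_{n-1}+z_n .
\end{equation}

\begin{lemma}\label{test}
Let $\phi$ be a test sequence supported in $(-N,N]$, and let $0<\eta<1$. There is $E\in\cL_c$, with each $E_n$ of rank at most one and $E_n=0$ for $n\notin[-N,N)$, with the following property. For each admissible $B$ there is $z$, supported in $(-N,N]$ and with $\|z\|_B\le1$, such that every $h$ satisfying \eqref{inh} for $-N<n\le N$ obeys
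\[
\Big(\frac{\|d(\phi)\|_{B'}}{\|\phi\|_{B'}}+\eta\Big)\|\chi_{[-N,N]}h\|_B\ge1-\eta .
\]
\end{lemma}

\begin{proof}
Choose a multiple $\xi_n$ of $\phi_n-A_n^*\phi_{n+1}$ with $\|\xi_n\|\le c\|\phi_{n+1}\|$ and $\|\phi_n-A_n^*\phi_{n+1}-\xi_n\|=d_n(\phi)$. If $\phi_{n+1}=0$, let $E_n=0$. Otherwise let $E_nx=\xi_n(x)v_n/\|\phi_{n+1}\|$, where $v_n$ is a unit vector. We take $\phi_{n+1}(v_n)$ so close to $\|\phi_{n+1}\|$ that $\|\xi_n-E_n^*\phi_{n+1}\|\le\eta\|\phi_{n+1}\|$.

Given $B$, choose $z$ supported in $(-N,N]$ with $\|z\|_B\le1$ and $\sum_n\phi_n(z_n)\ge(1-\eta)\|\phi\|_{B'}$. The claim follows from
\[
\sum_n\phi_n(z_n)=\sum_{|n|\le N}\big(\phi_n-(A_n+E_n)^*\phi_{n+1}\big)(h_n)
\le\sum_{|n|\le N}\big(d_n(\phi)+\eta\|\phi_{n+1}\|\big)\|h_n\| .\qedhere
\]
\end{proof}

\begin{corollary}\label{lower}
Suppose that for every $E\in\cL_c$ and every finitely supported $z$, equation \eqref{inh} has a solution on $\Z$ with $\|h\|_B\le K\|z\|_B$. Then $\kappa_B(c)\ge1/K$. The hypothesis holds if all the systems $A+E$, $E\in\cL_c$, have the $B$-Lipschitz shadowing property with constant $K$.
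\end{corollary}

\begin{proof}
For the first claim, let $\eta\to0$ in Lemma~\ref{test}. For the second, let $y$ be the solution of \eqref{inh} that vanishes near $-\infty$. Take $h=y-x$, where $x$ is a trajectory that shadows $y$.
\end{proof}

\begin{corollary}\label{linear}
For every admissible $B$, system \eqref{lin} has the $B$-shadowing property if and only if $r(A)>0$.
\end{corollary}

\begin{proof}
For a linear system, $B$-shadowing implies $B$-Lipschitz shadowing by scaling. So it implies $r(A)>0$, by Corollary~\ref{lower} with $c=0$ and Lemma~\ref{indep}. The converse is Theorem~\ref{main}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
If $r(A)=0$, take $f=0$ and use Corollary~\ref{linear}. Let now $c\ge r(A)>0$, so that $\kappa(c)=0$. We distinguish two cases.

\emph{Case 1: for some $m$, there is a backward solution $(p_n)_{n\le m}$ of \eqref{lin} with $p_m\ne0$.} We will place worse and worse linear perturbations along widely separated trajectories.

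For $n\ge m$, put $p_{n+1}=A_np_n$ if this vector is nonzero, and $p_{n+1}=\frac c4p_n$ otherwise. Then for all $n\in\Z$ we have $p_n\neq0$, and $q_n:=p_{n+1}-A_np_n$ satisfies $\|q_n\|\le\frac c4\|p_n\|$.

For $k\ge1$, apply Lemmas~\ref{indep} and~\ref{test} with $\eta=1/(2k+1)$. We get $N_k$ and $E^k\in\cL_c$, independent of $B$. For each $B$ we also get a sequence $z^k$ with $\|z^k\|_B\le1$, such that
\begin{equation}\label{big}
\|\chi_{[-N_k,N_k]}h\|_B\ge k
\end{equation}
whenever $h$ solves \eqref{inh} on $(-N_k,N_k]$ with $E=E^k$ and $z=z^k$. Choose $R_k\ge1$ so large that $\|h_n\|\le R_k-1$ for $|n|\le N_k$, whenever $h$ solves \eqref{inh} on $(-N_k,N_k]$ with $E=E^k$, $\|z\|_\infty\le1$ and $h_{-N_k}=0$.

Write $E^k_nh=\xi(h)v$ with $\|\xi\|\le c$ and $\|v\|=1$, and set
\[
g_n^k(h)=\max\big\{-\tau(h),\min\{\xi(h),\tau(h)\}\big\}\,v,\qquad\tau(h)=c\max\{0,2R_k-\|h\|\}.
\]
The map $g_n^k$ is $c$-Lipschitz. It equals $E_n^k$ for $\|h\|\le R_k$ and vanishes for $\|h\|\ge2R_k$. It vanishes identically if $n\notin[-N_k,N_k)$.

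Choose $t_k>0$ with $t_{k+1}\ge4t_k$ and $t_k\|p_n\|\ge8R_k$ for $|n|\le N_k$. For fixed $n$, the closed balls with centres $t_kp_n$ and radii $t_k\|p_n\|/2$ are disjoint. Let $f_n=0$ outside these balls. On the $k$-th ball, put
\[
f_n(t_kp_n+h)=\min\Big\{1,\,2-\frac{4\|h\|}{t_k\|p_n\|}\Big\}\,t_kq_n+g^k_n(h).
\]
Both summands are $c$-Lipschitz. The first is constant for $\|h\|\le t_k\|p_n\|/4$ and vanishes on the boundary of the ball. The second vanishes for $\|h\|\ge t_k\|p_n\|/4$. Hence every segment in $X$ splits into finitely many closed segments on which $f_n$ is $c$-Lipschitz, and so $f\in\cF_c$. Moreover, $f_n(0)=0$, each $(t_kp_n)_{n\in\Z}$ solves \eqref{nl}, and
\begin{equation}\label{local}
F_n(t_kp_n+h)=t_kp_{n+1}+(A_n+E_n^k)h\quad\text{for }|n|\le N_k,\ \|h\|\le R_k .
\end{equation}

Take any admissible $B$, any $\delta\in(0,1]$, and $k>1/\delta$. Define $y_n=t_kp_n$ for $n\le-N_k$, and $y_n=F_{n-1}(y_{n-1})+\delta z^k_n$ for $n>-N_k$. Then $\|\Delta(y)\|_B\le\delta$. By \eqref{local} and induction, $\|y_n-t_kp_n\|\le R_k-1$ for $|n|\le N_k$. Suppose that a solution $x$ satisfies $\|x-y\|_B\le1$. Then \eqref{local} applies to $x$ as well, so \eqref{big} applies to $h=(y-x)/\delta$. This gives $1/\delta\ge k$, a contradiction. Thus $B$-shadowing fails for $\epsilon=1$.

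\emph{Case 2: all backward solutions of \eqref{lin} vanish.} We show that a linear perturbation works. Suppose not. Then $r(A+E)>0$ for every $E\in\cL_c$, by Corollary~\ref{linear}. Let $\cA_E(n,m)$ denote the products formed from $A+E$. Call $E$ \emph{stable} if $\|\cA_E(n,m)\|\le Ce^{-\mu(n-m)}$ for some $C,\mu>0$ and all $n\ge m$.

We claim that every $E\in\cL_c$ is stable. The number $\kappa(0)$ associated with $A+tE$ is positive and continuous in $t\in[0,1]$. So Proposition~\ref{solve} applies to all these linear systems with common constants $C,\mu$. Use it with $y=0$ and $z=v\chi_{\{m\}}$. The resulting $x$ is a bounded backward solution for $n<m$. It vanishes there if $t=0$, and also if $tE$ is stable. In either case $x_n=\cA_{tE}(n,m)v$ for $n\ge m$, so $tE$ is stable with the common constants. The discrete Gronwall inequality then gives
\[
\|\cA_{sE}(n,m)\|\le C\big(e^{-\mu}+Cc|s-t|\big)^{n-m}.
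\]
Thus $sE$ is stable if $Cc|s-t|<1-e^{-\mu}$. Starting at $t=0$, we reach $t=1$ in finitely many steps, which proves the claim.

Next, there are $k,R\ge1$ such that $\|\cA_E(n+k,n)\|\le1/2$ for all $E\in\cL_c$ and $|n|\ge R$. Otherwise we could find disjoint intervals $[n_k,n_k+k)$ and $E^k\in\cL_c$, $k\ge1$, with $\|\cA_{E^k}(n_k+k,n_k)\|>1/2$. A sequence $E\in\cL_c$ that agrees with $E^k$ on the $k$-th interval for each $k$ would not be stable.

Since $0$ is stable, we also have $\sup_n\|A_n\|<\infty$. It follows that all $E\in\cL_c$ are stable with the same constants. Applying Corollary~\ref{lower} with $B=l^\infty$ to the solutions $h_n=\sum_{m\le n}\cA_E(n,m)z_m$, we get $\kappa(c)>0$. This contradiction finishes the proof.
\end{proof}

\begin{remark}\label{compare}
Suppose that $G$ is a bounded operator on $X_B$ such that $h=Gz$ solves $h_n=A_{n-1}h_{n-1}+z_n$. In \cite{BD} such an operator is built from an exponential trichotomy. Corollary~\ref{lower} gives $\kappa_B(0)\ge1/\|G\|$, hence $\kappa_B(c)\ge1/\|G\|-c$. So $r(A)\ge1/\|G\|$, and Theorem~\ref{main} contains \cite[Theorem~3]{BD}. Also, for $c\|G\|<1$, the constant $1/\kappa_B(c)$ found below is at most the constant $\|G\|/(1-c\|G\|)$ obtained there. By Corollary~\ref{linear}, Theorem~\ref{main} contains \cite[Theorem~3.4]{DP} as well.
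\end{remark}

\subsection{The best shadowing constant}
Let $K_B(c)$ be the infimum of those $K$ for which \eqref{nl} has the $B$-Lipschitz shadowing property with constant $K$ for every $f\in\cF_c$.

\begin{theorem}\label{best}
Let $B$ be admissible. Suppose that $B$ has the Fatou property, or that finitely supported sequences are dense in $B$. Then
\[
K_B(c)=\frac1{\kappa_B(c)}\quad\text{for }0\le c<r(A).
\]
\end{theorem}

\begin{proof}
Corollary~\ref{lower} gives $K_B(c)\ge1/\kappa_B(c)$. For the opposite inequality, fix $K>K_0>1/\kappa_B(c)$, $f\in\cF_c$, and $y$ with $0\ne\Delta(y)\in X_B$. By Theorem~\ref{main}(a), it suffices to find sequences $x$ with $\|x-y\|_B\le K\|\Delta(y)\|_B$ and with $\|\Delta(x)\|_B$ arbitrarily small.

Suppose first that finitely supported sequences are dense. Take $z=-\chi_I\Delta(y)$, where $I$ is a finite interval so large that $\|\Delta(y)+z\|_B$ is small. Let $w_n=e^{-\lambda\operatorname{dist}(n,I)}$ and $\rho(s)=\|s/w\|_B$. If $\lambda>0$ is small, \eqref{w2} allows us to apply Lemma~\ref{finite} on $[-N,N]$ for all large $N$. We get $h$ with $\|h/w\|_B\le K\|z\|_B$. In particular $\|h_{\pm N}\|\le Kw_{\pm N}\|z\|_B$, which tends to $0$ as $N\to\infty$. By \eqref{cut}, we can take $x=y+\bar h$.

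Suppose now that $B$ has the Fatou property. We claim that for every sequence $y'$ and every $0\ne z\in X_B$, there is a positive $u\in B$ with $\|u\|_B\le K\|z\|_B$ and the following property. For each $J\subset\Z$ unbounded above and below, there is $x$ such that
\begin{equation}\label{glue}
\|x_n-y'_n\|\le u_n,\qquad\|\Delta_n(x)-\Delta_n(y')-z_n\|\le2u_n\chi_J(n)\qquad(n\in\Z).
\end{equation}
To see this, apply Lemma~\ref{finite} on $[-N,N]$ to $y'$ and $\chi_{(-N,N]}z$, with $\rho=\|\cdot\|_B$. We get $h^N$ with $\|h^N\|_B\le K_0\|z\|_B$. Along a subsequence, $\|h_n^N\|$ converges for each $n$, say to $\bar u_n$. The Fatou property gives $\bar u\in B$ and $\|\bar u\|_B\le K_0\|z\|_B$. Put $u_n=\bar u_n+\epsilon2^{-|n|}$ with a small $\epsilon>0$. For consecutive points $a<b$ of $J$, choose $N$ such that $[a,b]\subset[-N,N]$ and $\|h^N_n\|\le u_n$ on $[a,b]$. Setting $x=y'+h^N$ on $[a,b)$, we obtain \eqref{glue}.

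If $\chi_\Z\notin B$, apply the claim with $y'=y$ and $z=-\Delta(y)$. By shift invariance and the Fatou property, $B$ contains no indicator of a half-line. So $\liminf u_n=0$ both as $n\to\infty$ and as $n\to-\infty$. We can therefore choose $J$ so that $\|\Delta(x)\|_B\le2\sum_{n\in J}u_n$ is as small as we wish.

If $\chi_\Z\in B$, apply the claim $M$ times in succession, starting from $y$. At the $j$-th step take $z=-\Delta(y)/M$ and $J=j+M\Z$. The final sequence $x$ satisfies $\|x-y\|_B\le K\|\Delta(y)\|_B$. As the $M$ sets $J$ are disjoint, $\|\Delta(x)\|_\infty\le2K\|\Delta(y)\|_B/M$. Hence $\|\Delta(x)\|_B\le\|\chi_\Z\|_B\|\Delta(x)\|_\infty$ is small for large $M$.
\end{proof}

\subsection{A converse result on Hilbert spaces}
We say that $A$ admits a \emph{generalized exponential dichotomy} if there are projections $P_n$ with ranges $S_n$ and kernels $U_n$, bounded linear maps $R_n\colon U_{n+1}\to U_n$, and $C,\lambda>0$ such that:
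\begin{enumerate}
\item $A_nS_n\subset S_{n+1}$, and $A_nR_n=\Id$ on $U_{n+1}$;
\item $\|\cA(n,m)P_m\|\le Ce^{-\lambda(n-m)}$ for $n\ge m$;
\item $\|R_n\cdots R_{m-1}(\Id-P_m)\|\le Ce^{-\lambda(m-n)}$ for $n<m$.
\end{enumerate}
Conditions of this type are known to be sufficient for shadowing \cite[Section~1.3]{Pil}. For a single invertible operator and constant $P_n$, this is generalized hyperbolicity.

\begin{theorem}\label{hilbert}
Let $X$ be a real or complex Hilbert space, and let $B$ be admissible. Then \eqref{lin} has the $B$-shadowing property if and only if $A$ admits a generalized exponential dichotomy. If $A$ is constant or periodic, $P_n$ and $R_n$ can be chosen constant or periodic, respectively.
\end{theorem}

The proof uses an indefinite Lyapunov form for the adjoint equation, in the spirit of \cite{BG,MSK}. We construct the form as a storage function, following Willems \cite{Wil}, and then apply the Potapov-Ginzburg transform \cite{AI}.

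\begin{proof}
Given a generalized exponential dichotomy, the formula
\[
(Gz)_n=\sum_{m\le n}\cA(n,m)P_mz_m-\sum_{m>n}R_n\cdots R_{m-1}(\Id-P_m)z_m
\]
defines an operator as in Remark~\ref{compare}. So $r(A)>0$, and \eqref{lin} has the $B$-shadowing property.

Conversely, shadowing gives $\kappa_{l^2}(0)>0$, by Corollary~\ref{linear} and Lemma~\ref{indep}. Identify the real dual of $X$ with $X$, so that $A_n^*$ is the Hilbert space adjoint. Since $\|A_n^*\phi_{n+1}\|\le\|\phi_n\|+\|\phi_n-A_n^*\phi_{n+1}\|$, there is $M>0$ such that
\begin{equation}\label{l2}
\sum_j\big(\|\phi_{j+1}\|^2+\|A_j^*\phi_{j+1}\|^2\big)\le M\sum_j\|\phi_j-A_j^*\phi_{j+1}\|^2
\end{equation}
for all finitely supported $\phi$.

\emph{Step 1: a Lyapunov form.} For $\xi\in X$, let
\[
V_n(\xi)=\inf\sum_{j\ge n}\big(2M\|\phi_j-A_j^*\phi_{j+1}\|^2-\|\phi_{j+1}\|^2-\|A_j^*\phi_{j+1}\|^2\big),
\]
where the infimum is over finitely supported $(\phi_j)_{j\ge n}$ with $\phi_n=\xi$. Taking $\phi_j=0$ for $j>n$ gives $V_n(\xi)\le2M\|\xi\|^2$. We also have
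\[
2\|\xi-A_n^*\phi_{n+1}\|^2\ge\|A_n^*\phi_{n+1}\|^2-2\|\xi\|^2 .
\]
Together with \eqref{l2} for $\chi_{(n,\infty)}\phi$, this gives $V_n(\xi)\ge-2M\|\xi\|^2$.

Clearly $V_n(t\xi)=|t|^2V_n(\xi)$ for scalars $t$. The map $(\phi,\phi')\mapsto(\phi+\phi',\phi-\phi')$ is a bijection from the competitors for $(\xi,\xi')$ to those for $(\xi+\xi',\xi-\xi')$. So $V_n$ satisfies the parallelogram law. By polarization, $V_n(\xi)=\langle Q_n\xi,\xi\rangle$ with $Q_n$ self-adjoint and $\|Q_n\|\le2M$. Using competitors with $\phi_n=A_n^*\xi$ and $\phi_{n+1}=\xi$, we get
\[
V_{n+1}(\xi)-V_n(A_n^*\xi)\ge\|\xi\|^2+\|A_n^*\xi\|^2 .
\]
Let $J_n=\operatorname{sgn}Q_n$, where $\operatorname{sgn}0=1$, and let $W_n=(|Q_n|+\frac12)^{1/2}$. If we replace each $Q_n$ by $Q_n+\frac12J_n=W_nJ_nW_n$, the last inequality survives with a factor $\frac12$ on the right. The operators $W_n^{\pm1}$ are uniformly bounded. So it suffices to prove the theorem for the sequence $W_{n+1}^{-1}A_nW_n$, which we again call $A_n$. With $\delta=1/(4M+1)$, we now have
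\begin{equation}\label{stein}
\langle J_{n+1}\xi,\xi\rangle-\langle J_nA_n^*\xi,A_n^*\xi\rangle\ge\delta\big(\|\xi\|^2+\|A_n^*\xi\|^2\big).
\end{equation}

\emph{Step 2: a contraction.} Let $X=X_n^+\oplus X_n^-$ be the orthogonal decomposition into the $\pm1$ eigenspaces of $J_n$. Decompose $\xi=\xi^++\xi^-$ at time $n+1$, and $\psi=A_n^*\xi=\psi^++\psi^-$ at time $n$. Then \eqref{stein} reads
\[
\|\psi^+\|^2+\|\xi^-\|^2\le\theta^2\big(\|\psi^-\|^2+\|\xi^+\|^2\big),\qquad\theta=\sqrt{\frac{1-\delta}{1+\delta}}<1 .
\]
So $(-\psi^-,\xi^+)\mapsto(\psi^+,-\xi^-)$ is a well defined linear map of norm at most $\theta$ on a subspace of $X_n^-\oplus X_{n+1}^+$. Extend it by continuity, and by zero on the orthogonal complement. Let
\[
\Gamma_n\colon X_n^+\oplus X_{n+1}^-\to X_n^-\oplus X_{n+1}^+
\]
be the adjoint of the extension, so that $\|\Gamma_n\|\le\theta$. Suppose that
\begin{equation}\label{PG}
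(x_n^-,x_{n+1}^+)=\Gamma_n(x_n^+,x_{n+1}^-).
\end{equation}
Pairing with $(-\psi^-,\xi^+)$ gives $\langle x_{n+1},\xi\rangle=\langle x_n,A_n^*\xi\rangle$ for all $\xi$. Thus \eqref{PG} implies $x_{n+1}=A_nx_n$.

\emph{Step 3: the splitting.} Fix $m$ and $x_m^+$. The equations \eqref{PG} for $n\ge m$ form a fixed point problem for the square summable sequence $(x_m^-,x_{m+1},x_{m+2},\dots)$. Each unknown component occurs exactly once on the left and at most once on the right. So the associated map is a $\theta$-contraction. There is a unique solution, and it is linear in $x_m^+$.

Let $\sigma_k=\sum_{n\ge k}\|x_n\|^2$. Summing the squared norms in \eqref{PG} over $n\ge k$ gives
\[
\|x_k^-\|^2+\sigma_{k+1}\le\theta^2\big(\|x_k^+\|^2+\sigma_{k+1}\big),\quad k\ge m .
\]
Hence $\|x_m^-\|\le\theta\|x_m^+\|$ and $\sigma_{k+1}\le\theta^2\sigma_k$. The latter implies $\sigma_m\le\|x_m\|^2/(1-\theta^2)$, and then
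\begin{equation}\label{decay}
\|x_n\|\le(1-\theta^2)^{-1/2}\,\theta^{|n-m|}\|x_m\|
\end{equation}
for $n\ge m$. Let $S_m$ be the set of the initial values $x_m$ so obtained. It is the graph of an operator $X_m^+\to X_m^-$ of norm at most $\theta$. Discarding the first term of a solution shows that $A_mS_m\subset S_{m+1}$.

In the same way, each $x_m^-$ determines a unique square summable sequence $(x_n)_{n\le m}$ satisfying \eqref{PG} for $n<m$, and \eqref{decay} holds for $n\le m$. The final values $x_m$ form the graph $U_m$ of an operator $X_m^-\to X_m^+$ of norm at most $\theta$. The map $R_{m-1}\colon x_m\mapsto x_{m-1}$ sends $U_m$ to $U_{m-1}$, and $A_{m-1}R_{m-1}=\Id$ on $U_m$.

The two graph operators together form an operator $T_m$ on $X$ with $\|T_m\|\le\theta$. The isomorphism $\Id+T_m$ maps $X_m^+$ onto $S_m$ and $X_m^-$ onto $U_m$. So $X=S_m\oplus U_m$, and both projections have norm at most $(1+\theta)/(1-\theta)$. With \eqref{decay}, this is a generalized exponential dichotomy. Once $M$ is fixed, the construction involves no choices and commutes with time shifts. This proves the last assertion.
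\end{proof}

\subsection{Uniqueness}
Uniqueness of the shadowing trajectory also persists up to the radius. This extends \cite[Theorem~4]{BD}.

\begin{theorem}\label{unique}
Suppose that \eqref{lin} has no nonzero bounded solution, as is the case under an exponential dichotomy. Let $c<r(A)$ and $f\in\cF_c$, and let $C,\mu$ be as in Proposition~\ref{solve}. Then the difference $h$ of any two solutions of \eqref{nl} satisfies
\begin{equation}\label{exp}
\|h_m\|\le Ce^{-\mu N}\big(\|h_{m-N}\|+\|h_{m+N}\|\big)\quad\text{for }m\in\Z,\ N\ge1 .
\end{equation}
In particular, two solutions at bounded distance from each other coincide.
\end{theorem}

\begin{proof}
Let $E\in\cL_c$ and $K=C\coth(\mu/2)$. By Proposition~\ref{solve}, for $t\in[0,1]$ and bounded $z$, equation \eqref{inh} with $tE$ in place of $E$ has a solution bounded by $K\|z\|_\infty$. Suppose that $A+tE$ has no nonzero bounded trajectory. Then this bounded solution is unique. So every bounded trajectory $u$ of $A+sE$ satisfies $\|u\|_\infty\le Kc|s-t|\,\|u\|_\infty$, and vanishes if $Kc|s-t|<1$. Starting from $t=0$, we conclude that $A+E$ has no nonzero bounded trajectory.

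Now $\|h_{n+1}-A_nh_n\|\le c\|h_n\|$. By the Hahn-Banach theorem, $h$ is a trajectory of $A+E$ for some $E\in\cL_c$. Then $\chi_{[m-N,m+N)}h$ is the unique bounded solution of \eqref{inh} with
\[
z=h_{m-N}\chi_{\{m-N\}}-h_{m+N}\chi_{\{m+N\}} .
\]
Proposition~\ref{solve}, with $y=0$, gives \eqref{exp}.
\end{proof}

\section{One-sided dynamics}

Suppose now that $A_n$ and $f_n$ are given only for $n\ge0$. Trajectories are indexed by $n\ge0$ and errors by $n\ge1$. Sequences are extended by zero when their norms are computed. Define $\kappa_B(c)$ and $r(A)$ using only test sequences supported in $[1,\infty)$.

\begin{theorem}\label{one}
With these definitions, Theorems~\ref{main} and~\ref{best} hold for the system $x_{n+1}=F_n(x_n)$, $n\ge0$.
\end{theorem}

\begin{proof}
Multiplication by a weight preserves supports, so \eqref{w2} and Lemma~\ref{indep} are unchanged. So is Lemma~\ref{finite}, for $a\ge0$. When $a=0$, the term $h_a\chi_{\{a\}}$ in \eqref{cut} is absent. Thus Proposition~\ref{solve} follows as before, using the intervals $[\max\{0,m-N\},m+N]$.

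In the remaining arguments, replace $[-N,N]$ by $[0,N]$ and start forward solutions at time $0$. In Theorem~\ref{main}(b) only Case~1 occurs, since we may start from any $p_0\ne0$. In Theorem~\ref{best}, use sets $J\subset[1,\infty)$ that are unbounded above, and glue along the partition given by $J\cup\{0\}$.
\end{proof}

\section{Applications}

\subsection{Hyers-Ulam stability}
The $l^\infty$-Lipschitz shadowing property is also called Hyers-Ulam stability. Theorems~\ref{main} and~\ref{best} give the exact range of Lipschitz constants that guarantee it, and the best Ulam constant valid for the whole class $\cF_c$. We compute the radius in two cases.

\begin{example}\label{periodic}
Let $X=\R$, and let $A_n=a_n>0$ be $p$-periodic with $a_0\cdots a_{p-1}<1$. Then $r(A)$ is the positive root $r$ of
\[
(a_0+r)\cdots(a_{p-1}+r)=1 .
\]
Indeed, for $c<r$ the systems $A+E$, $E\in\cL_c$, are exponentially stable with common constants, so $\kappa(c)>0$ by Corollary~\ref{lower}. For $c=r$ there is a positive periodic sequence with $\phi_n=(a_n+r)\phi_{n+1}$. Its restrictions to long intervals show that $\kappa(r)=0$.

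Take $a_0=M$ and $a_1=\dots=a_{p-1}=1/2$. For fixed $M$, we have $r(A)\to1/2$ as $p\to\infty$. On the other hand, $(G\chi_{\{0\}})_1=M$. So for every $B$, the condition $c\|G\|<1$ of \cite{BD} requires $c<1/M$.
\end{example}

\begin{example}
Let $X$ be a complex Hilbert space and $A_n=T$ for all $n$. Put
\[
\sigma=\inf\{\|\zeta u-T^*u\|:|\zeta|=1,\ \|u\|=1\}.
\]
Parseval's identity gives $\kappa_{l^2}(0)\ge\sigma$, so $\kappa_{l^2}(c)\ge\sigma-c$. Restrictions of $\phi_n=\zeta^{-n}u$ to long intervals give $\kappa_{l^2}(c)\le\max\{0,\sigma-c\}$. Hence $r(A)=\sigma$, and $K_{l^2}(c)=1/(\sigma-c)$ for $c<\sigma$. In particular, if $T$ is hyperbolic, all systems \eqref{nl} with $f\in\cF_c$ are Hyers-Ulam stable if and only if $c\max_{|\zeta|=1}\|(\zeta-T)^{-1}\|<1$.
\end{example}

The method also applies to maps that are not globally Lipschitz. For $C^1$ maps and $B=l^\infty$, Dragi\v cevi\'c and Onitsuka \cite[Theorem~3.1]{DO} obtained the next conclusion under the additional assumption that the solutions $h$ are given by linear operators that depend on $q$ in a locally Lipschitz way.

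\begin{corollary}
Let $F_n\colon X\to X$, $n\ge0$, be Fr\'echet differentiable. Suppose that there is $K>0$ such that, for every sequence $q$ with bounded error and every bounded $z$, the equation
\[
h_{n+1}=DF_n(q_n)h_n+z_{n+1},\quad n\ge0,
\]
has a solution with $\|h\|_\infty\le K\|z\|_\infty$. Then $x_{n+1}=F_n(x_n)$, $n\ge0$, has the $B$-Lipschitz shadowing property for every admissible $B$.
\end{corollary}

\begin{proof}
Every finite sequence $(x_n)_{a\le n\le b}$ extends to a sequence $q$ with bounded error. By the one-sided form of Corollary~\ref{lower}, the sequence $(DF_n(q_n))_{n\ge0}$ has $\kappa(0)\ge1/K$. So, for the weighted norms used in Proposition~\ref{solve}, inequality \eqref{dual} holds for $A_n=DF_n(x_n)$ and $c=0$, with $\gamma$ independent of $x$.

In the proof of Lemma~\ref{finite}, the operators $A_n$ are used only after the point $x$ in \eqref{eke} has been chosen. Take them to be $DF_n(x_n)$. The first inequality in \eqref{major} then holds up to a term $o(t)$, which disappears in the limit. So the conclusion of that lemma holds for these norms. The proof of Proposition~\ref{solve} uses only this conclusion and the continuity of the maps $F_n$. The corollary now follows from \eqref{conv}.
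\end{proof}

\subsection{The Grobman-Hartman theorem}
Finally, the derivation of the Grobman-Hartman theorem from shadowing, as in \cite[Section~6.2]{BD}, now works on the whole range $c<r(A)$.

\begin{theorem}
Suppose that $A$ admits an exponential dichotomy on $\Z$, and let $c<r(A)$. Let $f,\tilde f\in\cF_c$ satisfy $\sup_{n,x}\|f_n(x)-\tilde f_n(x)\|<\infty$. Suppose that all the maps $F_n=A_n+f_n$ and $\tilde F_n=A_n+\tilde f_n$ are homeomorphisms. Then there is a unique sequence of homeomorphisms $H_m\colon X\to X$ such that
\[
H_{m+1}\circ F_m=\tilde F_m\circ H_m\quad(m\in\Z)\qquad\text{and}\qquad\sup_{m,x}\|H_m(x)-x\|<\infty .
\]
\end{theorem}

\begin{proof}
The trajectories $y$ of $(F_n)$ have uniformly bounded errors with respect to $(\tilde F_n)$. By Theorems~\ref{main} and~\ref{unique}, exactly one trajectory $x$ of $(\tilde F_n)$ stays at bounded distance from $y$. This distance is at most a constant $D$ independent of $y$. Put $H_m(y_m)=x_m$. These maps satisfy both conditions, and no others do. Exchanging $f$ and $\tilde f$ produces their inverses.

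To prove continuity, fix $y_m$ and $N$. If $y_m'$ is close enough to $y_m$, the corresponding trajectories of $(F_n)$ are within distance $1$ at times $m\pm N$. By \eqref{exp} for $(\tilde F_n)$,
\[
\|H_m(y_m')-H_m(y_m)\|\le2C(1+2D)e^{-\mu N}.
\]
As $N$ is arbitrary, $H_m$ is continuous. By symmetry, so is its inverse.
\end{proof}

\end{document}
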